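\documentclass[12pt]{amsart}
\usepackage[text={425pt,650pt},centering]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Hb}{\overline{H}}
\newcommand{\ep}{\varepsilon}
\DeclareMathOperator*{\esssup}{ess\,sup}
\DeclareMathOperator*{\essinf}{ess\,inf}

\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{cor}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{quest}{Question}

\begin{document}

\title[Flat pieces and shortest loops]{Flat pieces of the effective burning velocity from shortest loops on the torus}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Effective burning velocity, effective Hamiltonian, flat pieces, Randers metric, stable norm, stagnation point}
\subjclass[2020]{35B27, 35F21, 49L25, 53C22}

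\begin{abstract}
Jing, Tran and Yu proved that, for a weak or a strong periodic flow in two dimensions, the level curve of the Majda--Souganidis effective burning velocity has flat pieces. We give a short proof of their full theorem, including its statement about flows with a swirl. The question is reduced to comparing the lengths of loops in an explicit metric. For a weak flow the comparison is with a straight segment. For a strong flow it rests on the fact that leaving a stagnation point costs logarithmically more than following a streamline. No result from Aubry--Mather theory is assumed.
\end{abstract}

\maketitle

\section{Introduction}

In the combustion model of Majda and Souganidis \cite{MS94}, a thin flame is carried by a periodic flow, and its large scale speed is computed from a cell problem. Throughout, $V:\R^n\to\R^n$ is a smooth $\Z^n$-periodic vector field with
\[
\operatorname{div}V=0,\qquad \int_{\T^n}V\,dx=0,\qquad M:=\max|V|>0 .
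\]
For an amplitude $A$, let $H_A(p,x)=|p|^2+AV(x)\cdot p$. The effective Hamiltonian $\Hb_A(p)$ is the only constant for which
\begin{equation}\label{cell}
H_A(p+Du,x)=\Hb_A(p)\quad\text{in }\T^n=\R^n/\Z^n
\end{equation}
has a viscosity solution \cite{LPV}. The effective burning velocity and its level set are
\begin{equation}\label{alpha}
\alpha_A(p)=\inf_{\lambda>0}\frac{1+\Hb_A(\lambda p)}{\lambda},
\qquad S_A=\{p\in\R^n:\alpha_A(p)=1\}.
\end{equation}
Without flow, $\alpha_0(p)=2|p|$. Jing, Tran and Yu \cite{JTY} raised the following question.

\begin{quest}
Must a nonzero flow destroy the roundness of $S_A$, or even its strict convexity?
\end{quest}

For Riemannian metrics on $\T^2$, the corresponding problem was solved by Bangert \cite{B}. He showed that a level curve of the effective Hamiltonian which is not flat in a rational direction forces a foliation by shortest closed geodesics, and he then applied Hopf's rigidity theorem. The foliation theorem is also known for twist maps \cite{Ma}, Tonelli Lagrangians \cite{MSo} and Finsler metrics (see \cite{KS}). Yu \cite{Yu} recently described a shorter derivation of it from the semicontinuity of the Aubry set. The rigidity step is not available for $S_A$, because different points of $S_A$ correspond to different energies. A flat piece therefore has to be located directly.

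We give new proofs of the three results of \cite{JTY} on this question, keeping their numbering. The first one holds in every dimension.

\begin{theo}\label{main1}
For all small $\ep>0$, the function $\alpha_\ep$ is not a constant multiple of $|p|$.
\end{theo}

The second is the main theorem. Call $p\in S_A$ a \emph{linear point} if it lies on a nontrivial segment contained in $S_A$. The set $S_A$ bounds a convex body, and $k\neq0$ is an \emph{outward normal} at $p$ if $p\cdot k=\max_{p'\in S_A}p'\cdot k$. A normal is \emph{rational} if a positive multiple of it is an integer vector. A \emph{swirl} is a nonconstant closed orbit of $\dot\xi=V(\xi)$ in $\R^2$.

\begin{theo}\label{main2}
Let $n=2$. There are $\ep_0>0$ and $A_0>0$ with the following properties.
\begin{itemize}
\item[(1)] {\upshape(weak flow)} If $0<\ep<\ep_0$, then $S_\ep$ contains a segment.
\item[(2)] {\upshape(strong flow)} If $A\ge A_0$, then $S_A$ contains a segment. If in addition $V$ has a swirl, then every point of $S_A$ with a rational outward normal is a linear point.
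\end{itemize}
\end{theo}

For two model flows the amplitude is unrestricted.

\begin{theo}\label{main3}
Let $n=2$, and let $V$ be either
\begin{itemize}
\item[(1)] {\upshape(shear flow)} $V=(b(x_2),0)$ with $b\not\equiv0$, or
\item[(2)] {\upshape(cellular flow)} $V=(-K_{x_2},K_{x_1})$ with $K=\sin(2\pi x_1)\sin(2\pi x_2)$.
\end{itemize}
Then $S_A$ contains a segment for every $A\ne0$.
\end{theo}

It is conjectured in \cite{JTY} that the same holds for every flow. We do not settle this.

The proof of Theorem \ref{main2} in \cite{JTY} is the only earlier one we know of. It uses Mather sets, the theorems of Carneiro \cite{C} and Evans--Gomes \cite{EG} on the shape of $\Hb_A$, and the foliation theorem. It then passes to the limit in the Euler--Lagrange equation, once for weak flows and again, in its longest part, for strong flows without a swirl. Our proof assumes none of these results and has no such limit. It is based on three observations.
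\begin{itemize}
\item Multiplying a solution of \eqref{cell} by a constant shows that the energy $E$ attached to a point of $S_A$ satisfies $|E-1|\le AM$. This one estimate serves both regimes.
\item At a fixed energy the problem concerns lengths in an explicit metric. For a weak flow, the lengths of nearly straight loops can be compared directly.
\item For a strong flow, leaving a zero of $V$ costs logarithmically more than one period of a streamline. This settles the cases with and without a swirl alike.
\end{itemize}

Several ingredients are borrowed. The directions in which we find flat pieces, the line averages of $V$, and the shortcut along a swirl come from \cite{JTY}. The passage from an energy level to a metric is the Maupertuis principle; see \cite{CIPP,S}. Cutting a loop into simpler ones goes back to Hedlund \cite{He}. Proposition \ref{bangert} is a form of Bangert's foliation theorem, which we prove directly so that the argument is complete. A related logarithm appears in the growth law $A/\log A$ of Xin and Yu \cite{XY} for cellular flows.

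\subsection*{Outline of the paper}
Section 2 reduces the existence of a flat piece to an inequality between lengths. Section 3 proves Theorem \ref{main1} and is not needed for the main theorem. Section 4 proves Theorems \ref{main2} and \ref{main3}.

\section{Preliminaries}

We use two standard facts about the cell problem; see \cite{LPV,CIPP} and \cite[Chapter 4]{T}. Its solutions are Lipschitz and satisfy \eqref{cell} almost everywhere, and
\begin{equation}\label{infmax}
\Hb_A(p)=\inf_{u\in C^1(\T^n)}\max_x H_A(p+Du,x)
=\inf_{u\in \operatorname{Lip}(\T^n)}\esssup_x H_A(p+Du,x).
\end{equation}
Let $A>0$. Formula \eqref{infmax} shows that $\Hb_A$ is convex and that
\begin{equation}\label{bounds}
|p|^2\le \Hb_A(p)\le |p|^2+AM|p|.
\end{equation}
For the lower bound, average over $\T^n$ and note that $V\cdot(p+Du)$ has mean zero. Since $s(1+\Hb_A(p/s))$ is jointly convex in $(s,p)$ for $s>0$, the function $\alpha_A$ is convex. It is positively homogeneous and at least $2|p|$. Thus $S_A$ is the boundary of the compact convex set $\{\alpha_A\le1\}$, and every nonzero vector is an outward normal at some point of $S_A$.

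\begin{lem}\label{energy}
For each $p\in S_A$ there is $E>0$ such that
\[
\Hb_A\big((1+E)p\big)=E\qquad\text{and}\qquad |E-1|\le AM .
\]
\end{lem}

\begin{proof}
By \eqref{bounds}, the infimum in \eqref{alpha} is attained at some $\lambda>0$, and $E:=\Hb_A(\lambda p)>0$. As $\alpha_A(p)=1$, we have $\lambda=1+E$. Let $u$ solve the cell problem at $\lambda p$ and put $P=\lambda p+Du$. For $t>0$ we have $H_A(tP,x)=tE+t(t-1)|P|^2$ a.e., so \eqref{alpha} and \eqref{infmax} give
\[
t(1+E)\le 1+\Hb_A(t\lambda p)\le 1+tE+t\esssup\big[(t-1)|P|^2\big].
\]
Cancel $tE$, subtract $1$, divide by $t-1$, and let $t\to1$ from either side. This yields
\[
\essinf|P|\le1\le\esssup|P|.
\]
Now $|P|(|P|-AM)\le E\le|P|(|P|+AM)$ a.e. Hence $E\le1+AM$, and $E\ge1-AM$ when $AM\le1$. For $AM>1$ the lower bound is trivial.
\end{proof}

In the rest of this section $n=2$. For $a>0$, the disc $\{P:H_{2a}(P,x)\le1\}$ has the support function
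\begin{equation}\label{metric}
F_a(x,v)=\sqrt{1+a^2|V(x)|^2}\,|v|-aV(x)\cdot v .
\end{equation}
This is a smooth periodic Finsler metric of Randers type, comparable to $|v|$. The \emph{length} of a piecewise $C^1$ path is $\int F_a(\gamma,\dot\gamma)\,dt$, and $d_a(x,y)$ is the infimum of the lengths of paths from $x$ to $y$ in $\R^2$. In general $d_a$ is not symmetric. We need only the following basic facts \cite[Chapter 6]{BCS}: the infimum is attained, and a shortest path with unit speed is a geodesic, that is, it solves a smooth second order ODE. In particular, a geodesic is determined by any of its subarcs. Set
\[
B_a=\{q:\Hb_{2a}(q)\le1\},\qquad N_a(v)=\max_{q\in B_a}q\cdot v .
\]
By \eqref{bounds}, $0<N_a(v)\le|v|$ for $v\neq0$. We omit the index $a$ when it is fixed.

For $k\in\Z^2\setminus\{0\}$, consider the cylinder $\mathcal C=\R^2/\Z k$. A closed polygon in $\mathcal C$ can be \emph{cut into pieces} as follows. Add vertices so that it becomes a closed walk in a finite embedded graph. Then split it at repeated vertices until none is left. Each piece is a simple closed curve or an edge run back and forth, so it winds $0$, $1$ or $-1$ times around $\mathcal C$. The lengths and the winding numbers of the pieces add up to those of the polygon.

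\begin{lem}\label{dual}
For every $k\in\Z^2\setminus\{0\}$, we have $N(k)=\min_x d(x,x+k)$.
\end{lem}

\begin{proof}
Let $q\in B_a$ and $\delta>0$. By \eqref{infmax}, there is $u\in C^1(\T^2)$ with
\[
(q+Du(x))\cdot v\le F(x,v)+\delta|v|\quad\text{for all }x,v.
\]
Integrating along a path from $x$ to $x+k$ and letting $\delta\to0$, we get $q\cdot k\le d(x,x+k)$. Thus $N(k)\le\min_x d(x,x+k)$.

For the converse, let $\sigma(m)=\lim_{j\to\infty}d(0,jm)/j\le d(0,m)$ for $m\in\Z^2$. This function is subadditive, positively homogeneous and $O(|m|)$, so it extends to a sublinear function on $\R^2$. Choose $q$ with $q\cdot m\le\sigma(m)$ for all $m$ and $q\cdot k=\sigma(k)$, and put
\[
w(x)=\inf_{m\in\Z^2}\{q\cdot m+d(m,x)\}.
\]
The infimum is finite, since $d(m,x)+d(x,0)\ge d(0,-m)\ge-q\cdot m$. Moreover, $w-q\cdot x$ is periodic and $w(y)-w(x)\le d(x,y)$. So $w$ is Lipschitz and $H_{2a}(Dw,x)\le1$ a.e. Therefore $q\in B_a$ and $\sigma(k)\le N(k)$.

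Finally, a polygonal path from $0$ to $jk$ closes up in $\mathcal C$, and at least $j$ of its pieces wind once. Hence $d(0,jk)\ge j\min_x d(x,x+k)$, and so $\min_x d(x,x+k)\le\sigma(k)$.
\end{proof}

\begin{lem}\label{unique}
If $d(z,z+k)=N(k)$, then the shortest path $\gamma_z$ from $z$ to $z+k$ is unique. Its $k$-periodic extension is shortest between any two of its points.
\end{lem}

\begin{proof}
Let $\gamma$ be one shortest path. The union of $j$ consecutive translates of $\gamma$ has length $N(jk)$, so it is shortest by Lemma \ref{dual}. If $\gamma'$ is another shortest path, then $\gamma'$ followed by $\gamma+k$ has length $N(2k)$ and is also shortest. This geodesic shares an arc with the extension of $\gamma$, so $\gamma'=\gamma$.
\end{proof}

\begin{prop}[Bangert]\label{bangert}
Let $k\in\Z^2\setminus\{0\}$. If only one point $q\in B_a$ satisfies $q\cdot k=N(k)$, then $d(x,x+k)=N(k)$ for all $x\in\R^2$.
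\end{prop}

\begin{proof}
Let $k^\perp=(-k_2,k_1)$. On $\mathcal C$, consider the height $h(x)=x\cdot k^\perp$, the Lipschitz function $f(x)=d(x,x+k)-N(k)\ge0$, and its zero set $Z$. We must show that $Z=\mathcal C$.

\medskip

{\bf Step 1:} \emph{For every $R>0$, some connected subset of $Z$ meets both $\{h=-R\}$ and $\{h=R\}$.}

Define the \emph{excess} of a loop in $\T^2$ of class $m\in\Z^2$ as its length minus $q\cdot m$. Excess is additive, and it is nonnegative by Lemma \ref{dual}. The hypothesis means that the support function $N$ is differentiable at $k$ with gradient $q$. Hence
\[
N(jk\pm k^\perp)=jN(k\pm k^\perp/j)=q\cdot(jk\pm k^\perp)+o(1)\quad\text{as }j\to\infty.
\]
By Lemma \ref{dual}, there are loops $c_\pm$ of classes $jk\pm k^\perp$ with excess $o(1)$. They intersect in $\T^2$, as their classes are not parallel. Fix an integer $i>2R/|k|^2+2$. From a common point, run $i$ times along $c_+$ and then $i$ times along $c_-$. This loop has class $2ijk$ and excess $o(1)$. It lifts to a closed curve in $\mathcal C$ whose height varies by at least $i|k|^2$.

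Given $0<\delta<N(k)$, take $j$ large, translate this curve by a multiple of $k^\perp$, and approximate it by a polygon. We obtain a closed polygon $\Gamma_\delta\subset\mathcal C$ that has positive winding number and excess less than $\delta$, and that meets both $\{h=\pm R\}$. Cut it into pieces.
\begin{itemize}
\item No piece winds $-1$ times, since its excess would be at least $q\cdot k=N(k)$.
\item On a piece that winds once, $f<\delta$.
\item The pieces that wind $0$ times have total length less than $\delta$.
\end{itemize}
Starting from any point and following $\Gamma_\delta$, we therefore reach $\{f<\delta\}$ within length $\delta$. So $f\le C\delta$ on $\Gamma_\delta$, with $C$ independent of $\delta$. Choose a subarc of $\Gamma_\delta$ that joins the two boundary circles of the compact set $\{|h|\le R\}$ within this set. As $\delta\to0$, a subsequence of these arcs converges in the Hausdorff metric to the required connected set.

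\medskip

{\bf Step 2:} For $z\in Z$, view $\gamma_z$ as a loop in $\mathcal C$. It has length $N(k)$, so it lies in $Z$. It depends continuously on $z\in Z$, by Lemma \ref{unique} and the compactness of the set of unit initial velocities.

Suppose that $x_0\in\mathcal C\setminus Z$. Identify $\mathcal C$ with the punctured plane, so that $e^h$ is the distance to the puncture. The winding number of $\gamma_z$ about $x_0$ is then a continuous integer valued function of $z\in Z$. The height varies by a bounded amount along $\gamma_z$. So for large $R$, this winding number is $0$ if $h(z)=-R$ and $\pm1$ if $h(z)=R$. This contradicts Step 1.
\end{proof}

We can now state the test for flat pieces.

\begin{cor}\label{test}
Suppose that $p\in S_A$ has the outward normal $k\in\Z^2\setminus\{0\}$ and is not a linear point. Let $E$ be as in Lemma \ref{energy} and put $a=A/(2\sqrt E)$. Then
\begin{equation}\label{const}
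d_a(x,x+k)=N_a(k)\le|k|\quad\text{for all }x\in\R^2.
\end{equation}
\end{cor}

\begin{proof}
By \eqref{infmax}, $\Hb_A(\sqrt E\,q)=E\,\Hb_{2a}(q)$. Hence the convex set
\[
B'=\frac{\sqrt E}{1+E}\,B_a=\big\{p':\Hb_A\big((1+E)p'\big)\le E\big\}
\]
contains $p$. Taking $\lambda=1+E$ in \eqref{alpha}, we see that $B'\subset\{\alpha_A\le1\}$. Thus $p$ maximizes $p'\cdot k$ on $B'$. A second maximizer would give a segment from $p$ that lies in $\{\alpha_A\le1\}$ and on a supporting line of this set, hence in $S_A$. So the maximizer is unique, and Proposition \ref{bangert} applies.
\end{proof}

\section{The proof of Theorem \ref{main1}}

We compare a rational direction with an irrational one. Choose $m\in\Z^n\setminus\{0\}$ with Fourier coefficient $\widehat V(m)\neq0$. Incompressibility gives $m\cdot\widehat V(m)=0$. The integer vectors orthogonal to $m$ span the hyperplane orthogonal to $m$, so one of them, say $k$, satisfies $k\cdot\widehat V(m)\ne0$. The function
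\begin{equation}\label{Phi}
\Phi(x)=\int_0^1 k\cdot V(x+tk)\,dt
\end{equation}
has mean zero, and $\widehat\Phi(m)=k\cdot\widehat V(m)\ne0$. Therefore $\Phi$ takes both signs.

Put $e=k/|k|$ and $\mu=\max\Phi/|k|>0$. For $u\in C^1(\T^n)$, the function $e\cdot(\lambda e+Du+\ep V/2)$ has mean $\lambda+\ep\mu/2$ on a suitable closed line of direction $k$. Completing the square in \eqref{infmax} gives $\Hb_\ep(\lambda e)\ge(\lambda+\ep\mu/2)^2-\ep^2M^2/4$. Hence
\[
\alpha_\ep(e)\ge2+\ep\mu-O(\ep^2).
\]

Next, let $e'$ be a unit vector with rationally independent coordinates. Approximating $V\cdot e'$ by a trigonometric polynomial of mean zero, we find a trigonometric polynomial $\phi$ with $|2e'\cdot D\phi+V\cdot e'|\le\mu/2$. Then
\[
\alpha_\ep(e')\le1+\max_x H_\ep(e'+\ep D\phi,x)\le2+\ep\mu/2+O(\ep^2).
\]
Thus $\alpha_\ep(e')<\alpha_\ep(e)$ for small $\ep>0$. \qed

\section{Proofs of Theorems \ref{main2} and \ref{main3}}

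In each case it suffices to show that \eqref{const} fails. By Lemma \ref{energy}, the parameter $a$ in Corollary \ref{test} satisfies
\begin{equation}\label{range}
2a\ge\frac{A}{\sqrt{1+AM}},\qquad\text{and}\qquad
2a\le\frac{A}{\sqrt{1-AM}}\quad\text{if }AM<1 .
\end{equation}
So $a\to0$ as $A\to0$ and $a\to\infty$ as $A\to\infty$, uniformly in $p\in S_A$.

\begin{proof}[{\bf Proof of Theorem \ref{main2} (1)}]
Choose $m\neq0$ with $\widehat V(m)\ne0$ and let $k=m^\perp$. Since $m\cdot\widehat V(m)=0$, we have $k\cdot\widehat V(m)\neq0$. So the function $\Phi$ in \eqref{Phi} is nonzero and has mean zero. Fix $x_0$ with $\Phi(x_0)<0$. It is enough to show that $d_a(x_0,x_0+k)>|k|$ for all small $a$.

Suppose that this fails along a sequence $a\to0$. Let $\gamma_a:[0,1]\to\R^2$ be a shortest path from $x_0$ to $x_0+k$, with constant Euclidean speed $L_a\ge|k|$. Its length is at most $|k|$, so \eqref{metric} gives
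\[
0\le L_a-|k|\le a\int_0^1V(\gamma_a)\cdot\dot\gamma_a\,dt\le aML_a .
\]
Hence $L_a\to|k|$, and $\int_0^1|\dot\gamma_a-k|^2\,dt=L_a^2-|k|^2\to0$. Thus $\dot\gamma_a\to k$ in $L^2$ and $\gamma_a(t)\to x_0+tk$ uniformly. It follows that
\[
0\le\int_0^1V(\gamma_a)\cdot\dot\gamma_a\,dt\longrightarrow\Phi(x_0)<0,
\]
a contradiction.
\end{proof}

\begin{proof}[{\bf Proof of Theorem \ref{main2} (2)}]
Write $V=(-K_{x_2},K_{x_1})$ with $K$ smooth, periodic and nonconstant. Let $\Lambda$ be the Lipschitz constant of $V$. Since $\sqrt{1+s^2}-s$ lies between $1/(1+2s)$ and $1/(2s)$ for $s>0$, we have
\[
F_a(x,V(x))\le\frac1{2a}\qquad\text{and}\qquad F_a(x,v)\ge\frac{|v|}{1+2a|V(x)|}.
\]
By the first inequality, following an orbit of $V$ for a time $T$ costs at most $T/(2a)$. By the second, if $V(z)=0$ and $|y-z|\ge r>0$, then
\begin{equation}\label{log}
d_a(z,y)\ge\int_0^r\frac{ds}{1+2a\Lambda s}=\frac{\log(1+2a\Lambda r)}{2a\Lambda}>\frac T{2a}
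\qquad\text{whenever }2a\ge\frac{e^{\Lambda T}}{\Lambda r}.
\end{equation}
In the two cases below we specify $T$ and $r$, depending only on $V$. By \eqref{range}, we can then fix $A_0$ so that the last condition in \eqref{log} holds for all $A\ge A_0$.

\medskip

{\bf Case 1:} \emph{$V$ has a swirl $\xi$, of period $T$.} The stream function $K$ is constant on $\xi$, so it has an extremum at a point $z$ of the open region enclosed by $\xi$. Then $V(z)=0$. Let $r$ be the Euclidean distance from $z$ to $\xi$.

Suppose that \eqref{const} holds for some $k\in\Z^2\setminus\{0\}$. The periodic extension of $\gamma_z$ is unbounded in both directions. So it meets $\xi$ at a point $y'$ before $z$ and at a point $y$ after $z$. By Lemma \ref{unique} and \eqref{log},
\[
d_a(y',y)=d_a(y',z)+d_a(z,y)>\frac T{2a}.
\]
But one can go from $y'$ to $y$ along $\xi$ at cost at most $T/(2a)$. Hence \eqref{const} fails for every $k$, and every point of $S_A$ with a rational outward normal is a linear point.

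\medskip

{\bf Case 2:} \emph{$V$ has no swirl.} By Sard's theorem, $K$ has a nonempty regular level set in $\T^2$. Any component of it is a periodic orbit of $V$. A lift $\xi$ of this orbit satisfies $\xi(T)=\xi(0)+k$ for some $T>0$ and $k\in\Z^2$, and $k\neq0$ because there is no swirl. Let $z$ be a maximum point of $K$, and take $r=1\le|k|$. By \eqref{log},
\[
d_a(\xi(0),\xi(0)+k)\le\frac T{2a}<d_a(z,z+k).
\]
So \eqref{const} fails, and the points of $S_A$ with outward normal $k$ are linear points.
\end{proof}

\begin{proof}[{\bf Proof of Theorem \ref{main3}}]
The arguments below apply equally to $-V$, so we may assume that $A>0$. We show that \eqref{const} fails for $k=e_1=(1,0)$ and every $a>0$.

\medskip

{\bf (1)} The function $g(x_2)=F_a(x,e_1)=\sqrt{1+a^2b(x_2)^2}-ab(x_2)$ is positive and nonconstant. Let $g_0$ be its minimum. A horizontal segment shows that $N_a(e_1)\le g_0$. On the other hand, $F_a(x,v)\ge g_0v_1$, with strict inequality if $g(x_2)>g_0$ and $v\neq0$. Hence $d_a(x,x+e_1)>g_0$ wherever $g(x_2)>g_0$.

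\medskip

{\bf (2)} The reflection $(x_1,x_2)\mapsto(x_1,-x_2)$ preserves $F_a$. If \eqref{const} held, then by Lemma \ref{unique} the shortest path from $0$ to $e_1$ would be fixed by this reflection, and so would be the straight segment. On that segment $V=(-2\pi\sin2\pi x_1,0)$, so its length is
\[
\int_0^1\sqrt{1+4\pi^2a^2\sin^2 2\pi x_1}\,dx_1>1 .
\]
This contradicts \eqref{const}.
\end{proof}

\end{document}
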